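# Bias-Aware Sketches without Estimating the Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Zhang showed that a linear sketch of size $O(k\log n)$ can answer point queries with an error governed by the tail that remains after the best constant, the *bias*, is subtracted from every coordinate. Their proof builds and analyzes a robust estimator of the bias, separately for $\ell_1$ and $\ell_2$, and then invokes a classical sketch.

We show that the estimator is unnecessary. It suffices for each repetition of Count-Sketch to subtract one random coordinate of the input. A single moment calculation then gives both guarantees, with the same asymptotic size, running time and failure probability. The proof starts from first principles, and its only probabilistic inequalities are Markov's inequality and the union bound.

## 1 Introduction

A linear sketch summarizes a vector $\mathbf x\in\mathbb R^n$ by a short vector $\Phi\mathbf x$, where the random matrix $\Phi$ is chosen independently of $\mathbf x$. Such summaries can be added across machines and updated along a stream. To answer *point queries*, one wants to compute from $\Phi\mathbf x$ a vector $\hat{\mathbf x}$ that is close to $\mathbf x$ in every coordinate.

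**Linear Sketches.** Accuracy is usually measured against the tail

$$\mathrm{Err}_p^k(\mathbf x)=\min_{k\text{-sparse }\mathbf u}\|\mathbf x-\mathbf u\|_p .$$

With $O(k\log n)$ counters, Count-Median [6] for $p=1$ and Count-Sketch [4] for $p=2$ achieve $\|\hat{\mathbf x}-\mathbf x\|_\infty=O(k^{-1/p})\cdot\mathrm{Err}_p^k(\mathbf x)$ with high probability.

**Bias-Aware Sketches.** This bound is weak when the coordinates cluster around a nonzero value. For instance, take $k=p=1$ and

$$\mathbf x=(1000,\ 1001,\ 999,\ \mathbf{7},\ 1000,\ 1002,\ 998,\ 1000).$$

The tail is $6005$, but it drops to $6$ once $1000$ is subtracted from each coordinate.

The main result of Chen and Zhang [5, Theorems 3 and 4] is that a sketch can compete with the best such subtraction. For each $p\in\{1,2\}$ there is a linear sketch of size $O(k\log n)$, with sketching and recovery time $O(n\log n)$, such that for every $\mathbf x$,

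$$\Pr\Big[\|\hat{\mathbf x}-\mathbf x\|_\infty\le C_1k^{-1/p}\min_\beta\mathrm{Err}_p^k(\mathbf x-\beta)\Big]\ge 1-\frac{C_2}{n},\tag{1}$$

where $C_1,C_2$ are universal constants. Nearly all of their analysis goes into showing that a near-optimal $\beta$ can be found. We therefore ask:

> *Does a sketch have to find the bias in order to compete with it?*

**Our Contributions.** It does not.

1. We prove (1) with $C_1=C_2=1$, using one scheme for both values of $p$ (Theorem 1). The proof is one lemma followed by the usual median argument. It replaces the seven lemmas of [5], and it assumes neither the Count-Median theorem nor the Count-Sketch theorem.
2. We derive the accompanying results of [5] from the same sketch. These are the $\ell_p/\ell_p$-guarantee and a streaming implementation, which now needs no heaps or search trees.

## 2 Related Work

The closest work is that of Chen and Zhang [5], whose proof of (1) is the only earlier one we know. For $p=1$ they estimate the bias by the median of sampled coordinates, which they analyze in three lemmas. For $p=2$ they hash the coordinates into buckets, sort the buckets by their averages, and average the middle ones. Four further lemmas characterize the optimum by a minimum-variance subvector and control the buckets that contain outliers. We take two ideas from their paper: storing sampled coordinates, and subtracting a scalar that is added back after recovery. Their theorems assert the existence of a scheme, and we prove them with a different scheme.

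Deng and Rafiei [7] correct a Count-Min counter by a noise estimate taken from the other counters. Ting [10] surveys such debiasing methods, including that of [5], and develops them using the empirical distribution of the counters. These methods also estimate a correction, and they aim at guarantees other than (1).

Our calculation follows the analysis of Count-Sketch by Charikar, Chen and Farach-Colton [4], and its first-moment analogue by Cormode and Muthukrishnan [6]: exclude collisions with outliers, bound a moment of the remainder, and take a median. The extra ingredient is familiar from clustering, where a uniformly random data point is a constant-factor optimal center in expectation. See Inaba, Katoh and Imai [9] and Arthur and Vassilvitskii [1]. Our contribution is to use this fact *inside each repetition*, which removes the estimation stage.

## 3 Preliminaries

Throughout, $n\ge2$ and $k\ge1$ are integers. Table 1 collects the notation.

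**Table 1: Notation**

| Symbol | Meaning |
|---|---|
| $[n]$ | $\{1,\dots,n\}$ |
| $\mathbf x\pm\beta$ | $(x_1\pm\beta,\dots,x_n\pm\beta)$, for a scalar $\beta$ |
| $k$-sparse | having at most $k$ nonzero coordinates |
| $s$ | number of buckets, $s=48k$ |
| $d$ | number of repetitions, the least odd integer $\ge4\log_2n$ |

**Count-Sketch.** A *random hash function* $h:[n]\to[s]$ is one with $\Pr[h(\ell)=h(j)]\le1/s$ for all $\ell\ne j$. A *random sign function* $r:[n]\to\{-1,1\}$ has uniform, pairwise independent values. Standard families have these properties [3]. As in [5], a counter or such a function occupies $O(1)$ words, and an arithmetic operation or function evaluation takes $O(1)$ time.

**Definition 1 (CS-matrix [4]).** The $s\times n$ matrix $\Psi(h,r)$ is given by

$$\big(\Psi(h,r)\,\mathbf x\big)_a=\sum_{\ell:\,h(\ell)=a}r(\ell)\,x_\ell\qquad(a\in[s]).$$

**The Median Trick.** Suppose that each of $d$ independent random variables lies outside a fixed interval with probability at most $1/8$. Their median lies outside the interval only if more than $d/2$ of them do. By a union bound over the subsets of $[d]$, this has probability at most

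$$2^d\cdot 8^{-d/2}=2^{-d/2}\le n^{-2}.\tag{2}$$

## 4 Bias-Aware Sketches

### 4.1 Warm Up

We first consider two natural designs.

**Estimating the bias first.** One can compute a value that is a good bias with high probability, and then run Count-Sketch on the shifted vector. With a sample median, for example, one must show that the median concentrates and that shifting by it preserves the tail up to a constant factor. The analysis of Count-Sketch, with its own median argument, is then still needed.

**Subtracting a single sample.** A cheaper idea is to subtract $x_q$ for one random index $q$. The bias cancels in each difference $x_\ell-x_q$, whatever its value. However, $x_q$ is an outlier with probability up to $k/n$, which is more than (1) allows. Repeating the hashing does not help, since all repetitions share the sample.

**Our approach.** We draw a fresh sample in every repetition. A repetition needs to succeed only with constant probability, and it already risks a collision with an outlier. The sample is just one more index that has to avoid the outliers. The final median then discards bad samples together with bad collisions.

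### 4.2 Recovery with $\ell_\infty/\ell_p$-Guarantee

#### 4.2.1 Algorithms

If $n\le s$, the sketch is $\mathbf x$ itself and recovery is exact. From now on assume $n>s$.

For each $i\in[d]$, choose a random hash function $h^i$, a random sign function $r^i$ and a uniform index $q_i\in[n]$. All these choices are independent, and both procedures know them.

> **Algorithm 1: Sketch$(\mathbf x)$**
>
> 1. For each $i\in[d]$, set $b_i\gets x_{q_i}$ and $\mathbf y^i\gets\Psi(h^i,r^i)(\mathbf x-b_i)$.
> 2. Return $(b_i,\mathbf y^i)_{i\in[d]}$.

> **Algorithm 2: Recover$\big((b_i,\mathbf y^i)_{i\in[d]}\big)$**
>
> 1. For each $j\in[n]$, set $\hat x_j\gets\operatorname{median}_{i\in[d]}\big\{\,b_i+r^i(j)\,y^i_{h^i(j)}\big\}$.
> 2. Return $\hat{\mathbf x}$.

The maps $\mathbf x\mapsto x_{q_i}$ and $\mathbf x\mapsto\mathbf x-x_{q_i}$ are linear. Hence Algorithm 1 computes $\Phi\mathbf x$ for a random matrix $\Phi$ that depends on neither $\mathbf x$ nor $p$.

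**Theorem 1.** *For every $\mathbf x\in\mathbb R^n$ and each $p\in\{1,2\}$, Algorithms 1 and 2 satisfy*

$$\Pr\Big[\|\hat{\mathbf x}-\mathbf x\|_\infty\le k^{-1/p}\min_\beta\mathrm{Err}_p^k(\mathbf x-\beta)\Big]\ge1-\frac1n .$$

*The sketch is linear and has size $O(k\log n)$. Sketching and recovery each take time $O(n\log n)$.*

#### 4.2.2 Analysis

**Correctness.** Fix $\mathbf x$ and $p$. Put $\mathcal E=\min_\beta\mathrm{Err}_p^k(\mathbf x-\beta)$ and $\varepsilon=k^{-1/p}\mathcal E$. By the definition of $\mathcal E$, we can split $\mathbf x$ into a bias, outliers and a tail:

$$\mathbf x=\beta+\mathbf u+\mathbf t,\qquad \mathbf u\text{ is $k$-sparse},\qquad\|\mathbf t\|_p^p=\mathcal E^p=k\varepsilon^p.\tag{3}$$

We show that one repetition is accurate with constant probability.

**Lemma 1.** *For all $i\in[d]$ and $j\in[n]$, the estimate $X=b_i+r^i(j)\,y^i_{h^i(j)}$ satisfies $\Pr\big[|X-x_j|>\varepsilon\big]\le1/8$.*

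*Proof.* Drop the index $i$, and let $B=\{\ell\ne j: h(\ell)=h(j)\}$. By Definition 1,

$$X=x_q+(x_j-x_q)+r(j)\sum_{\ell\in B}r(\ell)(x_\ell-x_q).$$

Any given index lies in $B\cup\{q\}$ with probability at most $1/s+1/n\le2/s$. So, except with probability $2k/s$, the vector $\mathbf u$ vanishes on $B\cup\{q\}$. In that case, since $\beta$ cancels in each difference, we have $|X-x_j|=|Z|$, where

$$Z=\sum_{\ell\in B}r(\ell)(t_\ell-t_q).$$

We now bound $Z$, without conditioning on that event. For fixed $h$ and $q$,

$$\mathbf E_r|Z|^p\le\sum_{\ell\in B}|t_\ell-t_q|^p\le2\sum_{\ell\in B}\big(|t_\ell|^p+|t_q|^p\big).$$

The first step is the triangle inequality when $p=1$. When $p=2$ it holds because the cross terms have mean zero. Each $\ell$ lies in $B$ with probability at most $1/s$, independently of $q$, and $\mathbf E|t_q|^p=\|\mathbf t\|_p^p/n$. Therefore

$$\mathbf E|Z|^p\le\frac2s\Big(\|\mathbf t\|_p^p+n\,\mathbf E|t_q|^p\Big)=\frac4s\|\mathbf t\|_p^p=\frac{4k}{s}\,\varepsilon^p .$$

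Markov's inequality gives $\Pr[|Z|>\varepsilon]\le4k/s$. (If $\varepsilon=0$, then $\mathbf t=0$ and $Z=0$.) The total failure probability is at most $2k/s+4k/s=1/8$. ∎

*Proof (of Theorem 1).* For a fixed $j$, the $d$ estimates of $x_j$ are independent. Lemma 1 and (2) give $\Pr[|\hat x_j-x_j|>\varepsilon]\le n^{-2}$. A union bound over $j\in[n]$ proves the error guarantee.

**Complexities.** The sketch consists of $d(s+1)=O(k\log n)$ numbers, and the random choices take $O(d)$ more words. Each repetition is computed in time $O(n)$. Recovery takes $n$ medians of $d$ numbers, each found in time $O(d)$ by linear-time selection [2]. Both procedures thus run in time $O(nd)=O(n\log n)$. ∎

### 4.3 Recovery with $\ell_p/\ell_p$-Guarantee

The proof of the main theorem is complete. Chen and Zhang also state $\ell_p/\ell_p$-guarantees [5, Corollaries 1 and 2], appealing to a folklore conversion that keeps only the largest estimated coordinates (see [8]). We spell out this truncation for our sketch.

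Let $b$ be the median of $b_1,\dots,b_d$, and let $S$ consist of the $2k$ indices with the largest $|\hat x_j-b|$. Set $\tilde x_j=\hat x_j$ for $j\in S$, and $\tilde x_j=b$ otherwise. This takes time $O(n)$. (If $n\le s$, set $\tilde{\mathbf x}=\mathbf x$.) The resulting vector has both guarantees.

**Corollary 1.** *With probability at least $1-2/n$,*

$$\|\tilde{\mathbf x}-\mathbf x\|_\infty\le19\,k^{-1/p}\mathcal E\qquad\text{and}\qquad\|\tilde{\mathbf x}-\mathbf x\|_p\le74\,\mathcal E .$$

*Proof.* Let $H$ be the support of $\mathbf u$ in (3), and put $\delta=(16/n)^{1/p}\mathcal E$. At most $n/16$ indices have $|t_\ell|>\delta$, so $\Pr[|b_i-\beta|>\delta]\le k/n+1/16\le1/8$. By (2) and Theorem 1, with probability at least $1-2/n$ we have both $|b-\beta|\le\delta$ and $\|\hat{\mathbf x}-\mathbf x\|_\infty\le\varepsilon$. Assume both hold. The triangle inequality gives

$$\Big(\sum_{\ell\notin H}|x_\ell-b|^p\Big)^{1/p}\le\mathcal E+n^{1/p}\delta\le17\,\mathcal E.\tag{4}$$

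Since $|S\setminus H|\ge k$, some $m\in S\setminus H$ has $|x_m-b|\le17\varepsilon$. Hence every $j\notin S$ satisfies

$$|x_j-\tilde x_j|=|x_j-b|\le|\hat x_j-b|+\varepsilon\le|\hat x_m-b|+\varepsilon\le19\varepsilon .$$

On $S$ the error is at most $\varepsilon$, so the first bound follows.

For the second bound, the error restricted to $S\cup H$ has $\ell_p$-norm at most $(3k)^{1/p}\cdot19\varepsilon\le57\,\mathcal E$. By (4), the error on the remaining coordinates has $\ell_p$-norm at most $17\,\mathcal E$. ∎

### 4.4 Streaming Implementations

In a stream, we postpone the subtraction until query time. As in [5], we precompute $\boldsymbol\psi^i=\Psi(h^i,r^i)\mathbf 1$, where $\mathbf 1$ is the all-ones vector. This takes time $O(n\log n)$ and does not involve the data. We then maintain $b_i=x_{q_i}$ and $\mathbf w^i=\Psi(h^i,r^i)\mathbf x$.

- **Update $x_j\gets x_j+\Delta$.** For each $i$, add $r^i(j)\Delta$ to $w^i_{h^i(j)}$. If $q_i=j$, also add $\Delta$ to $b_i$.
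- **Query $j$.** Evaluate the median in Algorithm 2, obtaining the $d$ required entries from $\mathbf y^i=\mathbf w^i-b_i\boldsymbol\psi^i$.

Each operation takes worst-case time $O(\log n)$, and the space is $O(k\log n)$ words. Updates may have either sign. For a stream that does not depend on the random choices, Theorem 1 applies at any fixed moment.

## 5 Conclusion

We have reproved the bias-aware sketching theorems of Chen and Zhang by letting each repetition of Count-Sketch subtract its own random coordinate. Compared with the classical analysis, handling the bias costs one more index in a union bound and one more term in a moment bound. We have not optimized the constants or compared the schemes experimentally.
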